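# Realizing Four Geometric Permutations in ℝ³ Is ∃ℝ-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether $k$ given permutations are the orders in which $k$ lines meet some pairwise disjoint convex sets in $\mathbb R^d$. For three permutations in $\mathbb R^3$, Goaoc, Holmsen and Nicaud reduced it to a combinatorial search. We show that for four permutations it is complete for the existential theory of the reals. More generally, for all fixed $k$ and $d\ge3$, the problem is in NP if $d\ge 2k-3$ and is $\exists\mathbb R$-complete if $d\le 2k-4$. In the second range, minimally forbidden patterns can be arbitrarily large, and realizations can require superpolynomially many bits.

## 1 Introduction

An oriented line that meets $n$ pairwise disjoint convex sets puts them in a linear order. Up to reversal, this order is the *geometric permutation* of the line. A $k$-tuple of permutations is *realizable* in $\mathbb R^d$ if it arises from $k$ oriented lines and one family of pairwise disjoint convex sets in $\mathbb R^d$. Otherwise it is *forbidden*.

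Every $k$-tuple is realizable in $\mathbb R^{2k-1}$, and Asinowski and Katchalski [1] showed that this fails in $\mathbb R^{2k-2}$. Goaoc, Holmsen and Nicaud [7] studied triples in $\mathbb R^3$. They found that the polynomial inequalities describing a realization can be replaced by comparisons in one linear order, a method they call *combinatorial lifting*. We determine for which $k$ and $d\ge 3$ realizability has such combinatorial certificates, assuming $\mathrm{NP}\ne\exists\mathbb R$.

**Conventions.** The integers $k$ and $d$ are fixed. We view a permutation as a linear order on a ground set, whose cardinality, at least $2$, is the *size* of the tuple. A tuple may repeat a permutation. A forbidden tuple is *minimally forbidden* if deleting any element of the ground set makes it realizable. The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to deciding whether a semi-algebraic set defined over $\mathbb Z$ is nonempty. It contains NP; see [15].

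### 1.1 Contributions

**A complexity threshold.** Adding one line to the setting of [7] makes the problem as hard as any semi-algebraic emptiness test.

**Theorem 1.** *Deciding whether four permutations are realizable in $\mathbb R^3$ is $\exists\mathbb R$-complete.*

The same transition occurs in every higher dimension.

**Theorem 2.** *Let $d\ge3$. Deciding whether $k$ permutations are realizable in $\mathbb R^d$ is*

1. *in NP if $d\ge 2k-3$;*
2. *$\exists\mathbb R$-complete if $d\le 2k-4$.*

**Geometric consequences.** Our reduction also gives two statements that need no complexity assumption.

**Theorem 3.** *Let $3\le d\le 2k-4$.*

1. *There are minimally forbidden $k$-tuples in $\mathbb R^d$ of arbitrarily large size.*
2. *For some $c>0$ and infinitely many $N$, there is a realizable $k$-tuple of size $N$ with the following property. In any realization, specifying a rational point of each set on each line takes at least $2^{N^c}$ bits.*

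**Method.** With only four lines, all the data of an instance must be stored along the same lines, and the sets that read it must avoid each other. We use a suitable order on a few sets to force a separating plane to contain one of the lines. Such planes define projections between the other lines, and these projections make exact copies of the stored data. Each copy is then read only once.

### 1.2 Discussion and related work

**Geometric transversals.** Geometric permutations were introduced by Katchalski, Lewis and Zaks [10]. They are central to Tverberg's proof of Grünbaum's conjecture on translates [17]. Bounds on their number rely on hyperplanes that separate pairs of sets [19, 13], and so do our arguments. We place our sets near a doubly ruled quadric, a familiar source of examples in this area; see for instance [5].

**Realizability problems.** We reduce from the realizability of uniform oriented matroids of rank $3$, which is $\exists\mathbb R$-complete by the work of Mnëv [12] and Shor [16]; see also [11]. The passage to sign matrices follows Basri et al. [2] and Bhangale and Kopparty [3]. Enclosing exact values in growing intervals is inspired by the perturbation step in proofs of Mnëv's theorem. Hoffmann and Merckx [9] proved hardness for allowable sequences, where the number of permutations is unbounded. Schaefer [14] showed that several drawing problems remain hard when a parameter is a large constant. We know of no earlier hardness result for geometric permutations.

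**Forbidden patterns.** The experiments in [7] led its authors to conjecture that triples in $\mathbb R^3$ are governed by finitely many patterns with marked positions, and can be tested in polynomial time. We do not address these conjectures, nor the case $d=2$. Theorem 1 rules out a polynomial-time test for quadruples unless $\mathrm P=\exists\mathbb R$.

## 2 Dual parameterization

We identify $\mathbb R^d$ with an affine hyperplane of $\mathbb R^{d+1}$ that avoids the origin. The line $\ell_j$ consists of the points $p_j(t)=o_j+te_j$, and it spans a two-dimensional subspace $V_j$. Any realization can be shrunk to one whose sets have the form
$$K(a)=\operatorname{conv}\{p_1(a_1),\dots,p_k(a_k)\},\qquad a\in\mathbb R^k .$$
We call $p_j(a_j)$ the *vertex* of $K(a)$ on $\ell_j$. Disjointness of compact sets survives small perturbations, so the lines may be assumed generic. Guessing the lines, the vertices and a separating hyperplane for each pair shows that realizability is in $\exists\mathbb R$.

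**Linear relations.** We use a form of Gale duality. Let $(\alpha_j,\beta_j)_{j\le k}$ be coordinates on $\mathbb R^{2k}$. Put $H=\{\sum_j\alpha_j=0\}$ and $f_j^t=\beta_j-t\alpha_j$.

**Lemma 4.** *Let $d\le 2k-1$. A $k$-tuple is realizable in $\mathbb R^d$ if and only if there are a subspace $W\subseteq H$ of dimension $2k-1-d$ and points of $\mathbb R^k$, one per element, whose $j$th coordinates follow the $j$th permutation and such that any two of them, $a$ and $b$, satisfy:*

$(*)$ *with $\sigma_j=\operatorname{sign}(a_j-b_j)$, the only $w\in W$ having $\sigma_jf_j^{a_j}(w)\ge0$ and $\sigma_jf_j^{b_j}(w)\ge0$ for all $j$ is $w=0$.*

*Proof.* Given the lines, let $W$ be the space of relations $\sum_j(\alpha_jo_j+\beta_je_j)=0$. It lies in $H$. The equation $(\alpha_j,\beta_j)=\lambda_j(1,a_j)-\mu_j(1,b_j)$ has the unique solution
$$\lambda_j=f_j^{b_j}/(a_j-b_j),\qquad \mu_j=f_j^{a_j}/(a_j-b_j).$$
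Hence $(*)$ says exactly that $K(a)$ and $K(b)$ are disjoint. We have $\dim W\ge 2k-1-d$, and $(*)$ passes to subspaces.

Conversely, given $W$, let the $o_j,e_j$ be the images of the standard basis in $\mathbb R^{2k}/W$, and work in the hyperplane $\sum\alpha_j=1$. The sets are disjoint by $(*)$, which also forces $e_j\neq0$. ∎

**Small certificates.** The next statement extends combinatorial lifting from $k=d=3$.

**Proposition 5.** *If $d\ge3$ and $d\ge 2k-3$, realizability is in NP.*

*Proof.* For $d\ge 2k-1$ every tuple is realizable. Otherwise $\dim W\in\{1,2\}$. Condition $(*)$ can be checked in polynomial time, so it suffices to find rational data of polynomial size in Lemma 4. The condition is open. We may thus assume that the forms $\alpha_j$ and $f_j^{a_j}$ are nonzero on $W$, and pairwise non-proportional if $\dim W=2$.

If $\dim W=1$, only their signs matter. Replace the $\alpha_j$ by small integers with the same signs and sum zero. Replace each $a_j$ by its rank, and $\beta_j/\alpha_j$ by a half-integer in the corresponding gap.

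If $\dim W=2$, only the circular order of these forms and their negatives matters. Replace them by small integer vectors with the same circular order. The new $\alpha_j$ still have a positive linear dependency, so we can rescale them by positive rationals of polynomial size to have sum zero.

As $t$ grows, $f_j^t$ sweeps an open half-plane from the direction $\alpha_j$ to the direction $-\alpha_j$. Choose the new $\beta_j$ to be a small integer vector in the corresponding new half-plane. Each new vector $f_j^{a_j}$ is then a positive multiple of $\beta_j-t\alpha_j$ for a unique rational $t$. These values of $t$ come in the original order, and we take them as the new coordinates. ∎

## 3 Sign matrices and walls

**Sign matrices.** A *sign matrix* $S=(S_{\mu i})$ has entries $+$, $-$ or blank, with no blank row or column. Conditions on entries always concern the non-blank ones.

We call $S$ *planar* if there are reals $\xi_1<\dots<\xi_n$, reals $\eta_i$ and affine functions $q_\mu$ with
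$$\operatorname{sign}(q_\mu(\xi_i)-\eta_i)=S_{\mu i}.$$
It has *sign-rank at most $3$* if $S_{\mu i}=\operatorname{sign}\varphi_\mu(v_i)$ for some vectors $v_i\in\mathbb R^3$ and linear forms $\varphi_\mu$.

**Lemma 6.** *From a uniform oriented matroid $M$ of rank $3$ one can compute in polynomial time a sign matrix that is planar if $M$ is realizable, and has sign-rank greater than $3$ otherwise.*

*Proof.* We use standard facts from [4]. The oriented matroid $M$ on $n$ elements has $n^2-n+2$ topes. They can be listed in polynomial time, and they determine $M$. Reorient $M$ to be acyclic. Label the elements so that $1$ is extreme and $2,\dots,n$ are sorted radially around it. The rows of $S$ are the topes whose first sign is $-$.

Suppose $M$ is realizable. In suitable coordinates $v_1=(0,1,0)$, and the other vectors are positive multiples of $(\xi_i,\eta_i,1)$ with $\xi_2<\dots<\xi_n$. A form that is negative on $v_1$ is a positive multiple of $q(\xi)-\eta$ at the points $(\xi,\eta,1)$, for some affine $q$. Taking $\xi_1<\xi_2$ and $\eta_1$ very large shows that $S$ is planar.

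Suppose $S$ has sign-rank at most $3$, and perturb the vectors $v_i$ into general position. Their oriented matroid has $n^2-n+2$ topes, which include all those of $M$. So it equals $M$. ∎

Sections 3 to 5 prove the following reduction.

**Proposition 7.** *Let $3\le d\le 2k-4$. From a sign matrix $S$ one can compute in polynomial time a $k$-tuple $P(S)$ such that:*

1. *if $S$ is planar, then $P(S)$ is realizable in $\mathbb R^d$;*
2. *if $P(S)$ is realizable in $\mathbb R^d$, then $S$ has sign-rank at most $3$;*
3. *once the blanks are fixed, so is the ground set. Each element is attached to at most one entry, and the relative orders of two elements depend only on the entries attached to them.*

We will bound the sign-rank in the following way.

**Observation 8.** *Let $U,U'$ be two-dimensional spaces, and let $x_i\in U$ and $x_i'\in U'$ be nonzero, for $0\le i\le n$. If bilinear forms $B_\mu$ satisfy $B_\mu(x_0,x_0')=0$ and $\operatorname{sign}B_\mu(x_i,x_i')=S_{\mu i}$, then $S$ has sign-rank at most $3$.*

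Indeed, the $B_\mu$ are linear forms on the three-dimensional space $(U\otimes U')/\langle x_0\otimes x_0'\rangle$.

**Schemes.** A *scheme* is a finite set of *walls* with four linear orders, one for each of $\ell_1,\dots,\ell_4$. Some walls also have a *spine*, which is one of these four lines.

A *model* of the scheme in $\mathbb R^D$, where $D\in\{4,5\}$, consists of two-dimensional subspaces $V_j=\langle o_j,e_j\rangle$, $j\le4$, and one linear form for each wall. We require that:

- any two $V_j$ are independent, and any three span $\mathbb R^D$;
- each wall vanishes on its spine, and is strictly increasing on every other line $\ell_j=\{o_j+te_j\}$;
- on each line, the roots of the walls not having it as spine come in the prescribed order.

We say that a vector of $V_j$ *lies in* an interval of $\ell_j$ if it is a positive multiple of a point of that interval. We compare such vectors through these points.

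A *refinement* of a scheme replaces every wall by a block of consecutive elements. A block is ordered in the same way on all lines, except possibly on its spine. The scheme is *drawable* in $\mathbb R^{D-1}$ if all its refinements are realizable there.

**Lemma 9.** *Fix $r\ge0$. From a scheme one can compute in polynomial time $4+r$ permutations with the following properties. If the scheme is drawable in $\mathbb R^{D-1}$, they are realizable in $\mathbb R^{D-1+2r}$. If they are realizable in $\mathbb R^{D-1+2r}$, the scheme has a model in $\mathbb R^D$.*

*Proof.* For a wall $b$, let $J_b$ consist of $5,\dots,4+r$ and the index of its spine, if it has one. Replace $b$ by a block of elements $(\omega,\sigma)$ with $\omega\in\{1,2,3\}^{J_b}$ and $\sigma\in\{-,+\}$. In permutation $j$, the blocks follow the $j$th order of the scheme, or the first order if $j>4$. Inside a block:

- if $j\notin J_b$, sort by $\omega$ and then by $\sigma$, with $-$ first;
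- if $j\in J_b$, sort by $\omega_j$, then by $\omega$, then by $\sigma$, with $-$ first unless $\omega_j=2$.

The first four permutations form a refinement. Given a realization of it in $\mathbb R^{D-1}$, add $r$ lines so that the homogeneous space is $\mathbb R^D\oplus V_5\oplus\dots\oplus V_{4+r}$. Give every set a vertex on each new line, in the required order. The cones over two of the enlarged sets share only the origin, because this holds in every summand.

Conversely, take a realization with generic lines. For each $b$ and $\omega$, let $\varphi_\omega$ be a form that is negative on the set $(\omega,-)$ and positive on the set $(\omega,+)$. If $j\notin J_b$, it increases on $\ell_j$ and has its root inside the block. If $j\in J_b$, its root is in the $\omega_j$th third of the block. It then increases if $\omega_j\in\{1,3\}$ and decreases if $\omega_j=2$.

Fix $j\in J_b$, and consider three forms whose indices differ only in $\omega_j$. A positive combination of the first and third has the same root on $\ell_j$ as the second. So a positive combination of all three vanishes on $V_j$. On every other line, this combination keeps the common direction of monotonicity of the three forms, and its root stays in the range of theirs.

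Eliminate the indices in $J_b$ one after another in this way. We obtain one form per wall that vanishes on $V_j$ for all $j\in J_b$. These forms give a model in the quotient by $V_5+\dots+V_{4+r}$. ∎

**Observation 10.** *Let two linear forms increase on $\ell_a$ and $\ell_b$, with distinct roots that come in the same order on both lines. The projection along their common kernel is an isomorphism $V_a\to V_b$. It sends the open interval between the roots on $\ell_a$ to the one on $\ell_b$.*

This holds because the forms are coordinates on both $V_a$ and $V_b$, and the two intervals are defined by the same signs.

## 4 Four lines in ℝ³

We construct a scheme $\Sigma_3(S)$ with the following properties.

**Proposition 11.** *If $\Sigma_3(S)$ has a model in $\mathbb R^4$, then $S$ has sign-rank at most $3$. If $S$ is planar, then $\Sigma_3(S)$ is drawable in $\mathbb R^3$.*

### 4.1 The scheme

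Indices of lines are taken modulo $4$.

**Registers.** Replace each row $\mu$ of $S$ by two copies $(\mu,+)$ and $(\mu,-)$. Add a column $0$ with entry $\pm$ in row $(\mu,\pm)$. Call the resulting matrix $\hat S$, and number its rows $\nu=1,\dots,m$. We use four ordered lists of symbols, called *registers*:

- $R_1$ is $x_0<\dots<x_n<x_0'<\dots<x_n'$;
- $R_2$ is $u_1<\dots<u_m<u_1'<\dots<u_m'$;
- $R_4$ is $y_1<\dots<y_m<y_1'<\dots<y_m'$;
- $R_3$ has a consecutive triple $v_{\nu i}^-<v_{\nu i}<v_{\nu i}^+$ for each entry of $\hat S$. The triples are sorted by increasing $\nu$, then by decreasing $i$.

A *constraint* is a quadruple $(r_1,r_2,r_3,r_4)$ with $r_j\in R_j$. Its intended meaning is that the plane through $r_1,r_2,r_4$ crosses $\ell_3$ between $r_3$ and its successor $r_3^+$. An entry $\hat S_{\nu i}=+$ gives the two constraints
$$(x_i,u_\nu,v_{\nu i},y_\nu)\quad\text{and}\quad(x_i',u_\nu',v_{\nu i}^-,y_\nu').$$
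An entry $-$ gives the same two with their third components exchanged. Number the constraints $1,\dots,N$, independently of the signs, and put $T=2N+1$.

**Walls.** There are two kinds of walls. Pages copy the registers, and gates test the constraints.

A *page* is a tuple $(j,\tau,r,\sigma)$. It has a *bank* $j\in\{1,2,3,4\}$, a *time* $\tau\in\frac12\mathbb Z$ with $|\tau|\le T$, a register $r\in R_j$ and a sign $\sigma$. Its spine is $\ell_{j+3}$ if $\tau\in\mathbb Z$, and $\ell_j$ otherwise.

The $c$th constraint has four *gates*, which have no spine. Two have sign $\sigma=+$ and times $\tau=\pm2c$. The other two have sign $\sigma=-$ and times $\tau=\pm(2c-1)$.

**Orders.** Put $h_j=\frac12$ for odd $j$ and $h_j=-\frac12$ for even $j$. On each line, sort the walls lexicographically by the following keys, where $l\in\{0,1,2,3\}$.

| Wall | Line | Key |
|---|---|---|
| page, $\tau\in\mathbb Z$ | $\ell_{j+l}$, $l\le2$ | $(-l,\ \tau+lh_j,\ r,\ \sigma(2\lvert\tau\rvert+1))$ |
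| page, $\tau\notin\mathbb Z$ | $\ell_{j+l}$, $l\ge1$ | $(-l,\ \tau+(3-l)h_j,\ r,\ \sigma(2\lvert\tau\rvert+1))$ |
| page | its spine $\ell_{j+l}$ | $(-l,\ h_j\cdot\infty)$, ties broken in a fixed way |
| gate of $(r_1,\dots,r_4)$ | $\ell_j$ | $(0,\ \tau,\ r_j,\ \sigma_j\cdot\infty)$ |

In the last row, $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(-\sigma,\sigma,+,\sigma)$. On a given line the first coordinate determines the bank, so only registers from the same list are ever compared.

### 4.2 From a model to sign-rank three

Fix a model in $\mathbb R^4=\mathbb R^2\times\mathbb R^2$.

**Coordinates.** We can normalize $V_1$ and $V_2$ to be the two factors, $V_3$ the diagonal, and $V_4$ the graph of a matrix. After a generic shear $(x,y)\mapsto(x,y+cx)$, we get
$$V_j=\{(M_jw,w):w\in\mathbb R^2\},$$
where the $M_j$ are rational functions of one matrix and therefore commute. The differences $D_{ab}=M_a-M_b$ are invertible.

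Identify every $V_j$ with $\mathbb R^2$ through $w$. The projection $V_a\to V_b$ along $V_c$ is then $D_{bc}^{-1}D_{ac}$.

**Copying.** The two pages $(j,\tau,r,\pm)$ form a *pair*. A pair bounds an open interval on each of the three lines it crosses. For $r\in R_j$, choose a point $\hat r\in\ell_j$ in the interval of the pair of time $0$.

**Lemma 12.** *There are matrices $g,g'$ of positive determinant that commute with all $M_j$ and satisfy $g'=1-g^{-1}$, such that the following holds. For $r\in R_j$ and every integer $|\tau|\le T$, the interval of the pair $(j,\tau,r,\pm)$ on $\ell_j$ contains $g^\tau\hat r$ if $j$ is odd, and $g'^{\,\tau}\hat r$ if $j$ is even.*

*Proof.* Fix $j$ and $r$, and let $\tau$ be an integer. The pairs of times $\tau$ and $\tau+h_j$ agree in their first three key coordinates on $\ell_{j+2}$. Those of times $\tau$ and $\tau-h_j$ agree in the same way on $\ell_{j+1}$. In both cases, the pair whose time is closer to $0$ is nested inside the other.

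Project from $V_j$ to $V_{j+2}$ along $V_{j+3}$, then to $V_{j+1}$ along $V_j$, and then back to $V_j$ along $V_{j+3}$. The composite is
$$G_j=D_{j+1,j+3}\,D_{j+2,j}\,(D_{j+1,j}\,D_{j+2,j+3})^{-1}.$$
By Observation 10, $G_j$ maps the interval of time $\tau$ into that of time $\tau+2h_j$, provided this step leads away from $0$. Under the same proviso, the reverse path shows that $G_j^{-1}$ maps it into the interval of time $\tau-2h_j$.

The formula gives $G_3=G_1$ and $G_4=G_2$. The identity $D_{21}D_{34}-D_{32}D_{41}=D_{24}D_{31}$ gives $G_1^{-1}+G_2^{-1}=1$. Take $g=G_1$ and $g'=G_2^{-1}$. Each of them sends two points $\hat r$ to positive multiples of two points in the same order, so its determinant is positive. ∎

**Testing.** Let $Z_j\subset\ell_j$ be the open interval between the first and the last page of bank $j$ that cross $\ell_j$. Let $\mathcal C$ be the convex set of forms that increase on every $\ell_j$ and have their root in $Z_j$. It contains all the gates.

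**Lemma 13.** *We can orient $\mathbb R^4$ so that the following holds. If $z_j\in Z_j$ and some $\varphi\in\mathcal C$ has signs $\sigma\cdot(+,-,+,-)$ on $(z_1,z_2,z_3,z_4)$, then $\det(z_1,z_2,z_3,z_4)$ has sign $\sigma$.*

*Proof.* The two pages bounding $Z_j$ vanish on $\ell_{j+3}$ and have opposite signs at $z_j$. They cross $\ell_{j+1}$ and $\ell_{j+2}$ before $Z_{j+1}$ and $Z_{j+2}$. So a positive combination of them vanishes at $z_{j+3}$ and $z_j$, and is positive at $z_{j+1}$ and $z_{j+2}$.

This holds for every $j$. Hence, in any nontrivial linear dependency among points $z_j\in Z_j$, the coefficients are nonzero and alternate in sign. In particular, any three such points are independent. Moreover, the determinant is nonzero under the hypothesis of the lemma, since $\varphi$ cannot vanish on an alternating combination.

For fixed $\sigma$, the pairs $(\varphi,z)$ satisfying the hypothesis form a connected set: $\varphi$ ranges over a convex set, and $z$ over a nonempty box that varies continuously with $\varphi$. So the sign of the determinant depends only on $\sigma$.

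Finally, fix $\varphi$ and let $z_2,z_3,z_4$ be its roots. They span $\ker\varphi$, so the determinant changes sign when $z_1$ passes the root of $\varphi$ on $\ell_1$. The two resulting configurations lie in the closures of the two boxes. Thus the two values of $\sigma$ give opposite signs. ∎

The odd and even banks may advance at different speeds. This is why every test is made at two opposite times.

**Lemma 14.** *Every constraint satisfies $\det(\hat r_1,\hat r_2,\hat r_3,\hat r_4)<0<\det(\hat r_1,\hat r_2,\hat r_3^+,\hat r_4)$.*

*Proof.* We have $g^{-1}=(\operatorname{tr}g-g)/\det g$, so $g'=\alpha g+\beta$ with scalars $\alpha>0$ and $\beta$. Depending on the sign of $\beta$, one of $g,g'$ is a nonnegative combination of the identity and the other. Call it $g_0$, and call the other $g_1$.

The adjugate is linear on $2\times2$ matrices, and both determinants are positive. Hence $g_0^{-1}$ is a nonnegative combination of the identity and $g_1^{-1}$. Expanding powers, $g_0^\tau$ is a nonnegative combination of the $g_1^t$ with $t$ between $0$ and $\tau$. So if $r$ belongs to a bank moved by $g_1$, then $g_0^\tau\hat r$ lies between $\hat r$ and $g_1^\tau\hat r$.

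Let $z=(\hat r_1,\hat r_2,\hat r_3^+,\hat r_4)$ if $\sigma=+$, and $z=(\hat r_1,\hat r_2,\hat r_3,\hat r_4)$ if $\sigma=-$. By Lemma 12 and the keys, a gate of this constraint with sign $\sigma$ and time $\tau$ has signs $\sigma\cdot(+,-,+,-)$ on
$$(g^\tau z_1,\ g'^{\,\tau}z_2,\ g^\tau z_3,\ g'^{\,\tau}z_4).$$

Now replace $g_1$ by $g_0$. This affects two of the four vectors, and the gate has the same sign at both. They stay in their intervals $Z_j$. They move weakly backward if $\tau>0$, and weakly forward if $\tau<0$. For one of the two gates of sign $\sigma$, they therefore move away from the roots, and the signs persist.

By Lemma 13, $\det(g_0^\tau z_1,\dots,g_0^\tau z_4)$ has sign $\sigma$ for that gate. The map $\operatorname{diag}(g_0^\tau,g_0^\tau)$ of $\mathbb R^4$ acts as $g_0^\tau$ on every $V_j$ and has positive determinant. So $\det(z_1,\dots,z_4)$ has sign $\sigma$ too. ∎

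*Proof of the first part of Proposition 11.* For $x\in V_1$, write
$$\det(x,\hat u_\nu,p_3(t),\hat y_\nu)=a_\nu(x)t+b_\nu(x),\qquad \det(x,\hat u_\nu',p_3(t),\hat y_\nu')=a_\nu'(x)t+b_\nu'(x).$$
Evaluate the first at $x=\hat x_i$ and the second at $x=\hat x_i'$. By Lemma 14, both are increasing in $t$, and the first has the larger root exactly when $\hat S_{\nu i}=+$. So the bilinear form
$$B_\nu(x,x')=a_\nu(x)b_\nu'(x')-a_\nu'(x')b_\nu(x)$$
has sign $\hat S_{\nu i}$ at $(\hat x_i,\hat x_i')$.

A positive combination of $B_{(\mu,+)}$ and $B_{(\mu,-)}$ vanishes at $(\hat x_0,\hat x_0')$ and has sign $S_{\mu i}$ at $(\hat x_i,\hat x_i')$. Observation 8 applies. ∎

### 4.3 From a planar matrix to a drawing

Assume now that $S$ is planar.

**The lines.** Identify $\mathbb R^3$ with $\{(z,w)\in\mathbb C^2:\operatorname{Re}w=1\}$, and call $\operatorname{Im}w$ the height. For a small $\varepsilon>0$, put
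$$\kappa=\tan(\tfrac\pi4+\tfrac\varepsilon2),\qquad(\zeta_1,\zeta_2,\zeta_3,\zeta_4)=(1,\mathrm i\kappa,-1,-\mathrm i\kappa),\qquad V_j=\{z=\zeta_jw\}.$$
We orient each $\ell_j$ upward and locate its points by their *angle* $\arg w\in(-\frac\pi2,\frac\pi2)$. Multiplication by $e^{\mathrm is}$ preserves every $V_j$. Hence four points, one on each line, remain coplanar when the same number is added to their angles.

**Lemma 15.** *The registers can be given real values $[r]$, arbitrarily close to $0$ and increasing along each $R_j$, such that the following holds. For every constraint, the plane through the points of angles $[r_1],[r_2],[r_4]$ on $\ell_1,\ell_2,\ell_4$ meets $\ell_3$ at an angle strictly between $[r_3]$ and $[r_3^+]$.*

*Proof.* Let $\Phi(x,s,\gamma)$ be the angle on $\ell_3$ of the plane through the points of angles $x$, $s+\gamma$, $s-\gamma$ on $\ell_1,\ell_2,\ell_4$. Take first $s=0$, and put $c=\tan\gamma$. In real coordinates $(X_1,X_2,X_3)$, the points on $\ell_2$ and $\ell_4$ are $(-\kappa c,\pm\kappa,\pm c)$. The planes through them on which $X_3-(c/\kappa)X_2$ is a constant multiple of $X_1+\kappa c$ meet $\ell_1=\{(1,t,t)\}$ and $\ell_3=\{(-1,-t,t)\}$ at heights with ratio $t_3/t_1=-K$, where
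$$K=\frac{(\kappa-c)(1-\kappa c)}{(\kappa+c)(1+\kappa c)}.$$
With $\kappa'=\kappa+1/\kappa$, we obtain
$$\Phi(x,s,\gamma)=s-\arctan(K\tan(x-s))=2s-x+\kappa'\gamma\sin2(x-s)+O(\gamma^2).\tag{1}$$

Translate the planar representation of $S$ so that all $\xi_i>0$, and put $\xi_0=\eta_0=0$. Replace $\eta_i$ by $\xi_i\eta_i$. For row $(\mu,\pm)$, use the polynomial $t\,q_\mu(t)$ plus or minus a small positive constant. We get polynomials $Q_\nu$ of degree at most $2$ with $\operatorname{sign}(Q_\nu(\xi_i)-\eta_i)=\hat S_{\nu i}$.

Fix a small $\rho>0$, and rescale the variable so that $\phi_i=\arctan\xi_i\in[0,\rho)$. Put $s_\nu=\nu\rho$ and $\beta=(m+1)\rho$. The function $Q_\nu(\tan\phi)\cos^2\phi$ lies in the span of $1,\cos2\phi,\sin2\phi$. Since $\sin2\beta\ne0$, it can be written as
$$2a_\nu+\kappa'b_\nu\sin2(\phi-s_\nu)-\kappa'c_\nu\sin2(\phi-s_\nu+\beta).$$
For a much smaller $\lambda>0$, set
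$$[x_i]=\phi_i,\qquad [x_i']=\phi_i+2\beta-\lambda\eta_i\cos^2\phi_i,$$
$$[u_\nu],[y_\nu]=s_\nu+\lambda(a_\nu\pm b_\nu),\qquad [u_\nu'],[y_\nu']=s_\nu+\beta\pm\lambda c_\nu .$$
These values are correctly ordered.

By (1), the planes through $(x_i,u_\nu,y_\nu)$ and $(x_i',u_\nu',y_\nu')$ both meet $\ell_3$ at an angle $2s_\nu-\phi_i+O(\lambda)$. The first angle minus the second is
$$\lambda\,(Q_\nu(\xi_i)-\eta_i)\cos^2\phi_i+O(\lambda^2),$$
which has sign $\hat S_{\nu i}$. Put $[v_{\nu i}]$ between the two angles and $[v_{\nu i}^\pm]$ just outside them. The numbers $2s_\nu-\phi_i$ are ordered as $R_3$ requires. All values are $O(m\rho)$, and $\rho$ is arbitrary. ∎

**The sets.** We choose parameters in the following order:

1. a small absolute constant $\psi>0$;
2. $\varepsilon$, so that $T\varepsilon$ is much smaller than $\psi$;
3. values $[r]\in(-\varepsilon/10,\varepsilon/10)$ from Lemma 15;
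4. $\varepsilon_1$, much smaller than all gaps in that lemma, and $\varepsilon_2<\varepsilon_1/(2T+1)$.

Below, $o(1)$ refers to $\varepsilon\to0$. Put $\theta_l=\frac{3\pi}8-\frac{l\pi}4$ and $\delta_j=h_j\varepsilon$.

The page $(j,\tau,r,\sigma)$ has *label* $\lambda=\tau\varepsilon+[r]+\sigma(2|\tau|+1)\varepsilon_2$. If $\ell_{j+l}$ is not its spine, its vertex on that line has angle
$$\theta_l+\lambda+l\delta_j\quad(\tau\in\mathbb Z),\qquad\qquad\theta_l+\lambda+(3-l)\delta_j\quad(\tau\notin\mathbb Z).$$
On a spine $\ell_{j+l}$, we place the vertices within $\varepsilon$ of the angle $\theta_l+2h_j\psi$, in the required order.

A gate of time $\tau$ has its vertices on $\ell_j$, for $j=1,2,4$, at the angles $\theta_0+\tau\varepsilon+[r_j]+\sigma_j\varepsilon_1$. Its fourth vertex is the point where their plane meets $\ell_3$. By Lemma 15, all vertices appear in the order of the keys.

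To obtain a refinement, replace each page by pages with very close labels, with the spine vertices in the required order. Replace each gate by the quadrilaterals whose vertices are cut out on the four lines by very close parallel planes. These planes are almost horizontal, so all four lines meet them in the same order. The next lemma completes the proof of Proposition 11.

**Lemma 16.** *These sets are pairwise disjoint.*

*Proof.* Fix a bank $j$ and write $\delta=\delta_j$. For every $a$ and for $l=1,2,3$, we have
$$\arg(\zeta_{a+l}-\zeta_a)=\arg(-\zeta_a)+(l-2)(\tfrac\pi4+\delta_a).$$
Also $\delta_{j+3}=-\delta$. So there are unit complex multiples $X$ of $z-\zeta_{j+3}w$ and $Y$ of $z-\zeta_jw$ such that the point of angle $\theta_l+s$ on $\ell_{j+l}$ satisfies
$$\arg X=s-l\delta\quad(l\le2),\qquad\arg Y=s-(3-l)\delta\quad(l\ge1).\tag{2}$$
The zero sets of $X$ and $Y$ are $V_{j+3}$ and $V_j$.

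By (2), a page of label $\lambda$ lies in a half-plane bounded by its spine. This half-plane is $\arg X=\lambda$ if its time is an integer, and $\arg Y=\lambda$ otherwise. It follows that a page meets each of the four lines only at its vertex. The same is true of a gate. All vertices are distinct, so no two sets share a point on one of the four lines. We now consider five cases.

*Two gates.* They lie in parallel planes if they have the same time, and in disjoint horizontal slabs otherwise.

*Pages of different banks.* For $\varepsilon=0$, the four points of angle $\theta_l$ on $\ell_{j+l}$ lie on the line $z=\zeta_je^{3\pi\mathrm i/4}\bar w$. These four lines, one for each bank, are pairwise disjoint. The pages of bank $j$ stay within $O(\psi)+o(1)$ of a fixed segment of the $j$th line, so different banks are disjoint for small $\psi$.

*A gate and a page of bank $j$.* By (2), the vertices of the page off $\ell_j$ have $|\arg Y|\le\psi+o(1)$. Those of the gate have $\arg Y=l\pi/4+o(1)$, for $l=1,2,3$. A common point would have $Y=0$ and would lie on $\ell_j$.

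*Pages of one bank with the same spine.* Their half-planes meet only along the spine.

*Pages of one bank with different spines.* Let $P$ have integer time and $Q$ half-integer time. Conjugating $X$ and $Y$ if necessary, assume $\delta>0$. The spine vertices then have $s=\psi+o(1)$ in (2). The ratio $Y/X$ equals $ae^{-\mathrm i\delta}$ on $\ell_{j+1}$ and $be^{\mathrm i\delta}$ on $\ell_{j+2}$, where $a=1/\sqrt2+o(1)$ and $b=\sqrt2+o(1)$.

A common point of $P$ and $Q$ has $X,Y\ne0$. Write its ratio as
$$\omega=Y/X=\alpha e^{-\mathrm i\delta}+\beta e^{\mathrm i\delta},\qquad\alpha,\beta\in\mathbb R.$$
Since $\arg X$ is constant on $P$ away from the spine,
$$\omega\in\operatorname{conv}\{0,\ ae^{-\mathrm i\delta},\ be^{\mathrm i\delta}\}+\mathbb R_{\ge0}\,e^{\mathrm i\psi'},\qquad\psi'=\psi+o(1).$$
The coordinates $(\alpha,\beta)$ of $e^{\mathrm i\psi'}$ are $(-\sin(\psi'-\delta),\ \sin(\psi'+\delta))/\sin2\delta$. For small $\varepsilon$, they satisfy $\beta>0$ and $\alpha/a+\beta/b<0$. Hence $\omega$ satisfies
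$$\beta\ge0,\qquad\alpha/a+\beta/b\le1.$$
Apply the same argument to $Q$ and to $1/\omega=(\beta e^{-\mathrm i\delta}+\alpha e^{\mathrm i\delta})/|\omega|^2$, with $(1/b,1/a)$ in place of $(a,b)$. It gives
$$\alpha\ge0,\qquad a\alpha+b\beta\le|\omega|^2.$$
Multiplying the two inequalities, we get
$$\alpha^2+\beta^2+\left(\frac ab+\frac ba\right)\alpha\beta\ \le\ |\omega|^2\ \le\ (\alpha+\beta)^2 .$$
As $a\neq b$, this forces $\alpha\beta=0$. The two inequalities then give $\omega=ae^{-\mathrm i\delta}$ or $\omega=be^{\mathrm i\delta}$. So the common point is on $\ell_{j+1}$ or $\ell_{j+2}$, which is impossible. ∎

## 5 Four lines in ℝ⁴

Even dimensions require a second scheme. The geometry is simpler here, because a two-parameter family of disjoint sets is available.

**A planar picture.** On the rectangle $\Omega=(0,7)\times(1,8)$, with coordinates $(x,z)$, define
$$T_1=x,\qquad T_2=z,\qquad T_3=\frac xz,\qquad T_4=\frac{z-1}{x+1}.$$
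The level sets of each $T_j$ are segments. Moving up and to the right along a level set of $T_3$ or $T_4$ strictly increases the other three functions.

**Lemma 17.** *If each $T_j$ is injective on a finite subset of $\Omega$, then the four orders they induce on it are realizable in $\mathbb R^4$.*

*Proof.* Define the affine functions
$$(\alpha_1,\dots,\alpha_4)=(x-7,\ 8-z,\ z,\ -x-1),\qquad(\beta_1,\dots,\beta_4)=(-x,\ z,\ x,\ 1-z).$$
Their homogenizations embed $\mathbb R^3$ as a subspace $W\subset H$. On $\Omega$, the ratio $t_j=\beta_j/\alpha_j$ is an increasing function of $T_j$. We check $(*)$ for $a_j=t_j(A)$ and $b_j=t_j(B)$, where $A,B$ are two of the points.

Let $n_j$ be the gradient of $t_j$ at $A$. The vectors $n_3,n_1,n_2,n_4$ lie in an open half-plane, in this angular order. In the same order, the signs $s_j$ of the $\alpha_j$ are $+,-,+,-$. We have $\sigma_j=\operatorname{sign}\langle n_j,A-B\rangle$, and this sequence changes sign at most once. Hence the sequence $\sigma_js_j$ changes sign at least twice.

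Let $w=c\,(A,1)+(v,0)$ satisfy the inequalities in $(*)$. Those involving $a$ read $\sigma_js_j\langle n_j,v\rangle\ge0$. Take three indices at which the signs $\sigma_js_j$ alternate. The middle gradient is a positive combination of the outer two, so all three inner products vanish and $v=0$. The inequalities involving $b$ now read $cs_j\ge0$ for all $j$, so $c=0$. Lemma 4 applies. ∎

**The scheme.** Consider the following three points, which depend on parameters $(b,x)$ near $(1,3)$.

| | $T_1$ | $T_2$ | $T_3$ | $T_4$ |
|---|---|---|---|---|
| $P^1$ | $x$ | $(1+b)x$ | $\frac1{1+b}$ | $\frac{(1+b)x-1}{x+1}$ |
| $P^2$ | $\frac{(x-1)(1+b)}b$ | $(1+b)x$ | $\frac{x-1}{bx}$ | $b$ |
| $P^3$ | $\frac{(x-1)(1+b)}b$ | $x-1$ | $\frac{1+b}b$ | $\frac{b(x-2)}{(1+b)x-1}$ |

At $(1,3)$ the columns are $(3,4,4)$, $(6,6,2)$, $(\frac12,\frac23,2)$ and $(\frac54,1,\frac15)$. So within a column, different formulas take different values. Moreover, each formula has a nonzero partial derivative at $(1,3)$ in every variable that it contains.

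For each entry $S_{\mu i}$, the scheme $\Sigma_4(S)$ has three *bars* $B^1_{\mu i},B^2_{\mu i},B^3_{\mu i}$. A bar has a lower and an upper *end*, and each end consists of two walls, marked $-$ and $+$. The walls of $B^1$ and $B^3$ have spine $\ell_4$ and *parameter line* $\ell_3$. For $B^2$ the roles of these two lines are exchanged.

Give the walls of $B^l_{\mu i}$ the provisional position $P^l(1+\mu\rho,x_i)$, where $3\le x_1<\dots<x_n\le3+\rho^2$. Compare them on $\ell_j$ by $T_j$. For small $\rho$, the outcome depends neither on $\rho$ nor on the $x_i$. It is read from the values at $(1,3)$, then from $\mu$, then from $i$, using the signs of the derivatives. The remaining ties are broken by the following rules.

- For fixed $i$, the bars $B^1_{\mu i}$ are nested on $\ell_1$, and the bars $B^3_{\mu i}$ are nested on $\ell_2$. Both grow with $\mu$.
- On $\ell_2$, the bar $B^1_{\mu i}$ is nested inside $B^2_{\mu i}$.
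- On $\ell_1$, the bar $B^3_{\mu i}$ entirely precedes $B^2_{\mu i}$ if $S_{\mu i}=+$, and entirely follows it otherwise.
- The walls of an end come in the order $-,+$ on $\ell_1$ and $\ell_3$, and in the order $+,-$ on $\ell_2$ and $\ell_4$.
- On the parameter line, all ends with the same $\mu$ and $l$ are nested in a fixed order. On the other lines, the two walls of an end are consecutive, and the lower end of a bar precedes its upper end.

**Proposition 18.** *If $\Sigma_4(S)$ has a model in $\mathbb R^5$, then $S$ has sign-rank at most $3$. If $S$ is planar, then $\Sigma_4(S)$ is drawable in $\mathbb R^4$.*

*Proof.* Take a model. For each $\mu$ and $l$, choose a point $A^l_\mu$ on the parameter line inside all the nested ends. Let $E^l_\mu$ be the three-dimensional span of this point and the spine. For each end, a positive combination of its two walls vanishes on $E^l_\mu$. Its roots on $\ell_1$ and $\ell_2$ lie between those of the two walls.

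By Observation 10, the projection $L^l_\mu:V_1\to V_2$ along $E^l_\mu$ is an isomorphism. For each bar $B^l_{\mu i}$, it matches the intervals between the roots of these two combinations on $\ell_1$ and on $\ell_2$.

Choose $\hat x_i\in\ell_1$ between the ends of all bars $B^1_{\mu i}$, and $\hat y_i\in\ell_2$ between the ends of all bars $B^3_{\mu i}$. Then $(L^2_\mu)^{-1}L^1_\mu\hat x_i$ lies in the range of $B^2_{\mu i}$ on $\ell_1$, and $(L^3_\mu)^{-1}\hat y_i$ lies in the range of $B^3_{\mu i}$. In the basis $(o_1,e_1)$, the bilinear form
$$(x,y)\mapsto\det\big((L^3_\mu)^{-1}y,\ (L^2_\mu)^{-1}L^1_\mu x\big)$$
therefore has sign $S_{\mu i}$ at $(\hat x_i,\hat y_i)$.

Every $E^l_\mu$ lies in the hyperplane $V_3+V_4$. This hyperplane meets $V_1$ and $V_2$ in one-dimensional spaces $\langle x_0\rangle$ and $\langle y_0\rangle$, and each $L^l_\mu$ maps the first to the second. So all our forms vanish at $(x_0,y_0)$, and Observation 8 applies.

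Now let $S$ be planar. After an affine change of variable, we can take $x_i=\xi_i\in[3,3+\rho^2]$. Put $b_\mu=1+\mu\rho$. For a small $\lambda>0$, put $y_i=x_i-1+\lambda\eta_i$, and define $a_\mu,c_\mu$ by the identity of affine functions
$$c_\mu\left(\frac{a_\mu x-1}{b_\mu}-1\right)=x-1+\lambda q_\mu(x).$$
Consider the points
$$(x_i,\ a_\mu x_i),\qquad\left(\frac{a_\mu x_i-1}{b_\mu}-1,\ a_\mu x_i\right),\qquad\left(\frac{y_i}{c_\mu},\ y_i\right).$$
For $\lambda=0$ they are the provisional positions of the three bars. For small $\lambda>0$, all strict comparisons persist, and so do all ties but one. The exception is that $T_1$ of the second point minus $T_1$ of the third is now $\lambda(q_\mu(x_i)-\eta_i)/c_\mu$, which has sign $S_{\mu i}$.

Replace each point by the two ends of a very short segment around it, along the level set of $T_3$ for $l=1,3$ and of $T_4$ for $l=2$. Choose the lengths so as to obtain the nestings of bars. Then split each end into two walls by much smaller displacements in the directions $\pm(1,-1)$. Choose their sizes so as to obtain the nestings of ends. The functions $T_j$ now induce the four orders of $\Sigma_4(S)$.

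To refine a wall with spine $\ell_j$, place its block along a tiny piece of the level set of $T_j$. The other three functions order the block in the same way. A still smaller perturbation gives it any desired order for $T_j$. Lemma 17 finishes the proof. ∎

## 6 Proofs of the theorems

*Proof of Proposition 7.* If $d$ is odd, apply Lemma 9 to $\Sigma_3(S)$ with $D=4$ and $r=(d-3)/2$. If $d$ is even, apply it to $\Sigma_4(S)$ with $D=5$ and $r=(d-4)/2$. In both cases $4+r\le k$, and we repeat a permutation until there are $k$ of them. Parts 1 and 2 follow from Propositions 11 and 18. For part 3, note that the sign of an entry affects only the gates or the bars that come from it. ∎

*Proof of Theorems 1 and 2.* Membership in $\exists\mathbb R$ was noted in Section 2, and Proposition 5 gives membership in NP. Realizability of uniform oriented matroids of rank $3$ is $\exists\mathbb R$-hard [12, 16]. Lemma 6 and Proposition 7 reduce it to our problem whenever $3\le d\le2k-4$. Theorem 1 is the case $k=4$, $d=3$. ∎

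*Proof of Theorem 3.* For part 1, fix an integer $t$. By a theorem of Erdős [6], there are bipartite graphs of girth greater than $t$ and arbitrarily large average degree. Take one with $v$ vertices, none isolated, and $E$ edges. Use its edges as the non-blank entries of a matrix.

Warren's theorem [18] states that $E\ge s$ polynomials of degree at most $2$ in $s$ variables take at most $(8eE/s)^s$ sign vectors without zeros. With $s=3v$, this is less than $2^E$ once $E/v$ is large. So some choice $S$ of signs has sign-rank greater than $3$, and $P(S)$ is forbidden.

Any $t$ elements of $P(S)$ are attached to at most $t$ entries, and these entries form a forest. Signs on a forest can be realized with $\xi_i=i$ and constant functions $q_\mu$: root each tree, and choose each value above or below that of its parent. So some planar $S'$ has the same blanks as $S$ and agrees with it on these entries. By Proposition 7, the restriction of $P(S)$ to the $t$ elements is also a restriction of the realizable tuple $P(S')$. Thus every minimally forbidden restriction of $P(S)$ has size greater than $t$.

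For part 2, we use the theorem of Goodman, Pollack and Sturmfels [8]. It gives order types of $n$ points in general position in the plane whose integer realizations all require $2^{\Omega(n)}$ bits. Apply Lemma 6 and Proposition 7 to such an order type. The resulting tuple is realizable, and its size $N$ is polynomial in $n$.

Suppose that it has a realization whose vertices are specified by $L$ bits. Disjoint sets are then at distance at least $2^{-\operatorname{poly}(L)}$. So the perturbation to generic lines and the separating forms in Lemma 9 can be taken of size polynomial in $L$. The vectors and forms in Observation 8 are obtained from these by a bounded number of rational operations each, and so they also have polynomial size.

By the proof of Lemma 6, the resulting vectors realize the oriented matroid, after a further perturbation of polynomial size. Divide them by their values under a form that is positive on all of them, and clear denominators. This gives an integer realization of the order type, up to reflection, with $\operatorname{poly}(L)$ bits. Hence $L\ge2^{\Omega(n)}\ge2^{N^c}$ for some $c>0$ and all large $n$. ∎
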